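\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal surfaces in $S^3$ bounded by a great circle]
{Minimal surfaces in the three dimensional sphere bounded by a great circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using skeletons of geodesics, we construct embedded non-orientable minimal surfaces in $S^3$ whose boundary is a great circle. They include the first examples with Euler number zero, and examples of genus $2^N+1$ for every $N\geq3$. Together with the surfaces of Lawson and of Bernstein and Ketover, they realize every even Euler number infinitely often, and every genus except possibly $2$, $3$ and $5$. We also prove that the Euler number $E$ of any such surface of genus $g\geq2$ satisfies $|E|\leq g$. This excludes about half of the pairs $(g,E)$ allowed by topology.
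\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

In \cite{L} Lawson obtained closed minimal surfaces in $S^3$ by spanning geodesic quadrilaterals and rotating around their edges. One of his ruled surfaces contains an embedded M\"obius band whose boundary is a great circle $C$. We call a compact connected embedded minimal surface with boundary $C$ a \emph{filling}. Cones over fillings are the models for boundary singularities of minimal hypersurfaces in $\mathbb{R}^4$. Hardt and Simon \cite{HS} proved that the orientable fillings are the hemispheres, and Hardt and Rosenberg \cite{HR} asked whether Lawson's band is the only other one. Recently Bernstein and Ketover \cite{BK} showed that it is not.

A non-orientable filling $\Sigma$ has two basic invariants. Its genus is $g=1-\chi(\Sigma)$. Its Euler number $E$ is the number of turns which its conormal makes around $C$. By the theorem of Whitney and Massey (see \cite{Ma} and \cite{BK}),
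\begin{equation}\label{eq:WM}
E\equiv 2g \pmod 4,\qquad |E|\leq 2g .
\end{equation}
The following question is raised in \cite{BK}.

\medskip
{\bf Question :} Which genera and Euler numbers are realized by fillings?
\medskip

The examples known so far are in the first two rows of Table \ref{tab:fill}. They leave three gaps. No non-orientable example has $E=0$. No example has genus $2^N+1$. And apart from the band, no example has the least genus $|E|/2$ which \eqref{eq:WM} allows for its Euler number.

The purpose of this paper is to treat these three problems. We prove the following.

(1) For every sufficiently large $n$ there is a non-orientable filling with $E=0$ and $g=2n$, and there is one with $E=2$ and $g=2n+1$ (Theorem \ref{Thm:glue}). So every even integer is the Euler number of fillings of infinitely many genera.

(2) If $k\geq3$ is odd, $m>k$ and $2m\equiv\pm1\pmod k$, then there is a filling with $E=2k$ and $g=2m+1$ (Theorem \ref{Thm:oct}). So every genus other than $2$, $3$, $5$ is realized.

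(3) Every filling of genus $g\geq2$ satisfies $|E|\leq g$ (Theorem \ref{Thm:bound}). So the genus $|E|/2$ is never attained when $|E|\geq4$.

We do not determine all pairs $(g,E)$, and the genera $2$, $3$, $5$ remain open.

\begin{table}[h]
\caption{Non-orientable fillings}\label{tab:fill}
\centerline{
\begin{tabular}{|c|c|c|}
\hline $|E|$ & genus $g$ & reference\\\hline
$2$ & $1$ & \cite{L}\\
$2(k+1)$, $k\geq1$ & $mk+1$, $m\geq3$ odd & \cite{BK}\\\hline
$0$ & every large even number & Theorem \ref{Thm:glue}\\
$2$ & every large odd number & Theorem \ref{Thm:glue}\\
$2k$, $k\geq3$ odd & $2m+1$, $m>k$, $2m\equiv\pm1 \pmod k$ & Theorem \ref{Thm:oct}\\
\hline
\end{tabular}}
\end{table}

Like Bai, Wang and Wang \cite{BWW}, we apply Lawson's method to geodesic polygons, and our skeletons resemble theirs. They lift piecewise geodesics of $S^2$ horizontally through the Hopf fibration. The lifts form the skeleton of a minimal surface, and the $\pi$-rotations around them generate a finite group which preserves the fibration. Their polygons close up because the holonomies of two loops cancel. We lift meridians, and we also let the polygon run along the two fibres over the poles, so that the holonomies need not cancel. We never rotate around one of these fibres, and it becomes the boundary.

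For (2) this gives geodesic octagons. They are relatives of the hexagons of \cite{BK}, from which we take the use of ruled minimal surfaces as barriers and of an extra involution; hexagons were used earlier in \cite{CS}. We prove embeddedness by an argument of Rad\'o \cite{Ra}. For (1) we keep a skeleton of the same kind, and we desingularize the union of the Clifford torus with a hemisphere or with Lawson's band. The use of Scherk's surface for such a purpose goes back to Kapouleas \cite{K}; see also \cite{KW}. For (3) we adapt the two-piece property of Ros \cite{Ro} and count nodal lines.

In section \ref{Sec:basic} we fix coordinates and give a maximum principle. In section \ref{Sec:construction} we describe the skeletons, the octagons and the approximate solutions. In section \ref{Sec:existence} we prove (2) and (1). In section \ref{Sec:topology} we prove (3) and collect the consequences.

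\section{On spherical geometry and Hopf fibration}\label{Sec:basic}

\subsection{Fibres and horizontal lifts}

We write the points of $S^3\subset\mathbb{C}^2$ as
$$(z,w)=p(r,x,y)=(e^{ix}\cos r,\ e^{iy}\sin r),\qquad 0\leq r\leq\pi/2 .$$
The metric is $dr^2+\cos^2r\,dx^2+\sin^2r\,dy^2$. The great circles $C=\{w=0\}$ and $C^*=\{z=0\}$ are the fibres of the Hopf map $(z,w)\mapsto[z:w]$ over the two poles. For $q=(x,y)\in\mathbb{R}^2$ let
$$R(q)=\{p(r,x,y)\mid 0\leq r\leq \pi/2\}.$$
This geodesic is a horizontal lift of the meridian of longitude $y-x$, and it meets $C$ and $C^*$ orthogonally. We call it a \emph{lift}.

Translations and point reflections of the $(x,y)$-plane give isometries of $S^3$ which preserve $r$ and the fibration. The reflection in the point $q$ gives the $\pi$-rotation around $R(q)$. The translation by $(\pi,0)$ gives the $\pi$-rotation around $C^*$.

\subsection{Ruled surfaces}

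Let $\ell=\alpha x+\beta y$ be a non-zero linear function. It is locally defined on $S^3\setminus(C\cup C^*)$.

\begin{lemma}\label{Lem:ruled}
(a) The level sets of $\ell$ are minimal. They extend smoothly across $C$ if $\beta\neq0$, and across $C^*$ if $\alpha\neq0$.

(b) Let $F$ be a weakly conformal harmonic map from a plane domain to $S^3\setminus(C\cup C^*)$, and let $u=\ell\circ F$. Then locally $|\Delta u|\leq K|\nabla u|$ for some constant $K$.
\end{lemma}

\begin{proof}
(a) A level set is a union of lifts. The $\pi$-rotation around each of them preserves it and reverses its normal, so its mean curvature vanishes. If $\beta\neq 0$, it is parametrized by $(r,x)$, and this parametrization is an immersion at $r=0$. The other case is the same.

(b) At a point where $dF\neq0$, let $\lambda$ be the conformal factor, $\nu$ the unit normal of $F$, $N$ the unit normal of the level set, and $\vartheta$ the angle between them. By (a), the trace of $\nabla^2\ell$ equals $\nabla^2\ell(N,N)$. Hence
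$$|\Delta u|=\lambda\,|\nabla^2\ell(N,N)-\nabla^2\ell(\nu,\nu)|\leq K\lambda\sin\vartheta ,$$
while $|\nabla u|=\sqrt\lambda\,|\nabla\ell|\sin\vartheta$.
\end{proof}

So $u$ obeys the strong maximum principle and Hopf's boundary lemma. By \cite{HW}, if $u$ is not constant, then near a critical point $q$ the function $u-u(q)$ is asymptotic to a homogeneous harmonic polynomial of degree at least $2$.

\subsection{Fillings}

Fillings are smooth up to the boundary. By the reflection principle of \cite{L}, they extend analytically across $C$. At $(e^{ix},0)$ the inner conormal has the form $(0,e^{i\theta(x)})$, and $E$ is the degree of $e^{i\theta}$. The isometry $(z,w)\mapsto(z,\bar w)$ changes the sign of $E$.

For $E=0$ and $E=2$ let $H_E$ be the closure of $\{y=Ex\}$. Then $H_0$ is a hemisphere and $H_2$ is Lawson's band. These are fillings with Euler numbers $0$ and $2$.

\section{The construction of minimal surfaces}\label{Sec:construction}

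\subsection{The skeletons}

Fix an odd number $k\geq3$ and an integer $m>k$ with $2m\equiv\pm1\pmod k$. There is an integer $j$ with $kj=1+2m$ or $kj=1-2m$. It is odd, and $3\leq|j|\leq(2m+1)/3$. Put
$$a=\frac{\pi}{2m}(1,2k),\qquad b=\frac{\pi}{2m}(j,2),\qquad V=\mathbb{Z}a+\mathbb{Z}b .$$
Let $P$ be the closed parallelogram with vertices $0$, $a$, $a+b$, $b$. Its translates by $V$ tile the plane. We colour them like a checkerboard, with $P$ black.

\begin{lemma}\label{Lem:lattice}
(a) The lattice $V$ contains $2\pi\mathbb{Z}^2$ and $(\pi,0)$, and these translations preserve the colours.

(b) The coordinate $x$ maps $V/2\pi\mathbb{Z}^2$ bijectively onto $\frac{\pi}{2m}\mathbb{Z}/2\pi\mathbb{Z}$. The coordinate $y$ maps it two to one onto $\frac{\pi}{m}\mathbb{Z}/2\pi\mathbb{Z}$, with kernel generated by $(\pi,0)$.
\end{lemma}

\begin{proof}
We have $ja-b=(0,\pm2\pi)$ and $2ma=(\pi,2\pi k)$. Both preserve the colours, because $j-1$ and $2m$ are even. This gives (a). It also shows that $V/2\pi\mathbb{Z}^2$ is generated by $a$, which has order $4m$. Since $k$ is prime to $2m$, (b) follows.
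\end{proof}

The skeleton is the union of $C$, $C^*$ and the $4m$ lifts $R(v)$, $v\in V$. To a side of the tiling parallel to $a$ we assign the arc of $C$ given by its $x$-projection. To a side parallel to $b$ we assign the arc of $C^*$ given by its $y$-projection. Modulo $2\pi\mathbb{Z}^2$, the sides of the first kind cover $C$ once, and those of the second kind cover $C^*$ twice.

\subsection{The fundamental octagons}

Let $\Gamma$ be the union of the four lifts over the vertices of $P$ and the four arcs assigned to the sides of $P$. Let $I$ and $J$ be the projections of $P$ to the $x$-axis and the $y$-axis, and let
$$Q=\{p(r,x,y)\mid x\in I,\ y\in J\}.$$
Let $\iota$ be the $\pi$-rotation around the lift over the centre of $P$.

\begin{lemma}\label{Lem:oct}
(a) The $x$-projections of the two sides of $P$ parallel to $a$ are disjoint, and they miss the $x$-coordinate of the centre. The same holds for the $y$-projections of the two sides parallel to $b$.

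(b) $|I|\leq\pi/2$ and $|J|\leq\pi$. If $|J|=\pi$, then $(k,m,j)=(3,4,3)$.

(c) $\Gamma$ is a right-angled Jordan octagon in $Q$, and $\iota$ acts freely on it.

(d) There is a $1$-Lipschitz retraction $S^3\to Q$ which commutes with $\iota$.
\end{lemma}

\begin{proof}
Part (a) holds because $|j|\geq3$ and $k\geq3$. We have $|I|=(|j|+1)\pi/2m$ and $|J|=(k+1)\pi/m$. If $m=k+1$, then $2\equiv\pm1\pmod k$, so $k=3$. This gives (b), and (c) follows from (a) and (b).

For (d), measure $x$ from the midpoint of $I$, and send it to the point of $I$ nearest to $\arcsin(\sin x)$. This is an odd $1$-Lipschitz retraction of the circle onto $I$. Do the same with $y$ and $J$, and keep $r$ fixed.
\end{proof}

By (b), $Q$ is an intersection of closed hemispheres. Let $G$ be the group generated by $\iota$ and the reflections in the points of $V$. It contains all translations in $V$ which preserve the colours. It acts transitively on the black parallelograms, and the stabilizer of $P$ is $\{1,\iota\}$.

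\begin{remark}
If $b$ is parallel to the $x$-axis, the two arcs of $C^*$ shrink to points, and one gets a hexagon as in \cite{BK}. If also $a$ is parallel to the $y$-axis, one gets Lawson's quadrilateral.
\end{remark}

\subsection{The initial surfaces for Euler numbers $0$ and $2$}\label{ssec:init}

Let $E\in\{0,2\}$, $\kappa=\sqrt{1+E^2}$, and let $n$ be large. Put
$$X=\frac{n(x+Ey)}{\kappa^2},\qquad Y=\frac{n(y-Ex)}{\kappa^2},\qquad Z=\frac{\sqrt2\,n}{\kappa}\Big(r-\frac\pi4\Big),\qquad \Lambda=\frac{2\pi n}{\kappa^2}.$$
Multiply the round metric by $2n^2/\kappa^2$. It becomes $\mathbf{g}=dZ^2+\gamma_{Z/n}$, where
$$\gamma_\rho=\frac{2}{\kappa^2}\big(\cos^2r\,(dX-E\,dY)^2+\sin^2r\,(E\,dX+dY)^2\big),\qquad r=\frac\pi4+\frac{\kappa\rho}{\sqrt2}.$$
The family $\gamma_\rho$ does not depend on $n$, and $\gamma_0=dX^2+dY^2$. The Clifford torus is $T=\{Z=0\}$, and $H_E$ is given by $Y\in\Lambda\mathbb{Z}$. They meet in one closed curve, along which $X$ increases by $2\pi n$.

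The skeleton now consists of the $2n$ lifts with $X\in\pi\mathbb{Z}$ and $Y=0$. The $\pi$-rotations around them generate a dihedral group $G_n$. It is also generated by $X\mapsto X+2\pi$ and $(X,Y)\mapsto(-X,-Y)$.

Scherk's surface
$$\mathcal{S}=\{\sinh Y\sinh Z=\sin X\}$$
is minimal for the Euclidean metric, is invariant under these two maps, and contains the lines $X\in\pi\mathbb{Z}$, $Y=0$. Its \emph{core} is the part where $|Y|,|Z|\leq2$. Over $|Y|\geq2$ it is a graph $Z=f(X,Y)$, where $f$ and its derivatives are $O(e^{-|Y|})$. The same holds with $Y$ and $Z$ exchanged.

Multiply these graph functions by an even cutoff function of $Y$, respectively $Z$, which is $1$ on $[0,n/20]$ and $0$ on $[n/10,\infty)$. Then continue the four ends by $T$ and $H_E$. We get a $G_n$-invariant embedded surface $M_n$ with boundary $C$, which contains the skeleton. It has three kinds of parts:
\begin{itemize}
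\item the core, on which we put $d=2$;
\item the \emph{flat wing} $W$, an annulus $Z=f_n(X,Y)$ over $2\leq Y\leq\Lambda-2$, on which we put $d=\min\{Y,\Lambda-Y\}$;
\item two \emph{ruled wings} close to $H_E$, on which we put $d=|Z|$.
\end{itemize}

One period of $\mathcal{S}$ is a sphere with four punctures, so
\begin{equation}\label{eq:chi}
\chi(M_n)=\chi(H_E)-2n .
\end{equation}
The unit normal $\nu$ of $\mathcal{S}$ tends to $\partial_Z$ on one horizontal end and to $-\partial_Z$ on the other. Since $W$ joins these two ends, $M_n$ is non-orientable.

\section{The existence of minimal surfaces}\label{Sec:existence}

\subsection{The Plateau problem for the octagons}

We use the following classical facts. An energy minimizing map from a plane domain to $S^3$ is smooth, and it is continuous up to a boundary arc on which its trace is continuous \cite{Mo}. A harmonic map of finite energy on a punctured disk extends smoothly \cite{SU}. A solution of the Plateau problem is smooth up to each smooth arc of its contour \cite{HH}, and it extends across a geodesic arc by the $\pi$-rotation \cite{L}.

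\begin{lemma}\label{Lem:plateau}
There is a continuous map $F$ from the closed unit disk to $Q$, which is harmonic and weakly conformal in the interior, maps the circle homeomorphically onto $\Gamma$, and satisfies $F(-\zeta)=\iota F(\zeta)$.
\end{lemma}

\begin{proof}
Minimize the energy among the $W^{1,2}$ maps into $S^3$ which have this symmetry and whose trace is a weakly monotone parametrization of $\Gamma$. The geodesic cone over $\Gamma$ from an interior point of $Q$ fixed by $\iota$ is such a map. By Lemma \ref{Lem:oct}(d), we may take a minimizing sequence with values in $Q$.

The symmetry replaces the three point condition. By the Courant--Lebesgue lemma, each boundary point lies in a short arc whose endpoints have nearby images. This arc cannot cover more than half of $\Gamma$, since the antipodal arc would do the same. So the traces are equicontinuous, and a minimizer $F$ exists.

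It minimizes energy on small disks and half disks away from the origin, because a competitor can be inserted there and at the antipode. So it is harmonic, also at the origin, and continuous up to the boundary. By the symmetry, the first variation of its energy along a vector field of the disk equals that along the symmetrized field, which is zero. So $F$ is weakly conformal. As usual, it is then not constant on any boundary arc.
\end{proof}

Near the preimage of a vertex of $\Gamma$ we use a quadrant as conformal chart, and we denote the resulting closed octagon by $O$. The rotations around two adjacent edges commute. So $F$ extends by reflection to a punctured disk around the corner, and then to the whole disk. Thus $F$ is real analytic on $O$. The edges of $O$ are called $C$-edges, $C^*$-edges and lifts, according to their images.

\begin{lemma}\label{Lem:bdry}
The map $F$ sends the interior of $O$ to the interior of $Q$. It is an immersion along the closed $C$-edges and $C^*$-edges. The map $\Pi=(x,y)\circ F$ extends continuously to $O$, and it sends each lift to the corresponding vertex of $P$.
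\end{lemma}

\begin{proof}
Let $h$ be a linear function on $\mathbb{C}^2$ which is non-negative on $Q$ and does not vanish identically on $\Gamma$. Then $\Delta (h\circ F)=-|\nabla F|^2\,h\circ F\leq0$, so $h\circ F>0$ in the interior. This gives the first statement.

Take $h=\mathrm{Re}(e^{-iy_0}w)$, where $y_0$ is the midpoint of $J$. By Hopf's lemma the normal derivative of $w\circ F$ is non-zero on the open $C$-edges. The same argument applies to $z\circ F$ on the open $C^*$-edges.

At a corner with image $v$ we have $F(\zeta)=v+\mathrm{Re}(c\,\zeta^\mu)+O(|\zeta|^{\mu+1})$, with $c\neq0$ isotropic. The two edges are orthogonal, so $\mu$ is odd. The tangent cone of $Q$ at $v$ contains a sector of angle $\mu\pi/2$ in the plane spanned by the two edges. Suppose $\mu\geq3$. Then this convex cone contains the whole plane.

For $v\in C^*$ this is impossible, since $|I|<\pi$. For $v\in C$ it requires that $|J|=\pi$ and that $y$ is an endpoint of $J$ on the lift through $v$. By Lemma \ref{Lem:oct}(b) we then have $j>0$, and the lift lies over $0$ or $a+b$. So $x(v)$ is an endpoint of $I$, and the cone does not contain the tangent line of $C$. Hence $\mu=1$.

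Let $t$ be the distance in $O$ to a closed $C$-edge. We have shown that $(w\circ F)/t$ is smooth and non-zero near this edge. So $y\circ F$ extends continuously to it. Likewise $x\circ F$ extends to the closed $C^*$-edges.
\end{proof}

\subsection{The maximum principle and the graph property}

\begin{lemma}\label{Lem:max}
Let $\ell$ be a non-zero linear function on $\mathbb{R}^2$. Then $u=\ell\circ\Pi$ has no local extremum outside the four closed lifts. Consequently $\Pi$ maps the interior of $O$ into the interior of $P$, and $F$ is an immersion along the lifts.
\end{lemma}

\begin{proof}
The function $u$ is analytic in the interior, and it is not constant because the vertices of $P$ are not collinear. By Lemma \ref{Lem:ruled} it has no interior local extremum.

Suppose it has one at a point $q$ of an open $C$-edge, and write $\ell=\alpha x+\beta y$. Since $x$ is strictly monotone along the edge, $\beta\neq0$. Near $F(q)$, the surface $F(O)$ and the level set $\{\ell=u(q)\}$ are minimal surfaces with a common boundary arc in $C$. They have the same conormal at $F(q)$, and one lies on one side of the other. By Hopf's lemma they coincide near $F(q)$, so $u$ is constant, a contradiction. The $C^*$-edges are treated in the same way.

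Applying this to the functions $\ell$ which are constant on a side of $P$, we get the second statement. For the last one, choose $\ell$ whose maximum on $P$ is attained at the given vertex. Hopf's lemma gives $\nabla u\neq0$ along the open lift.
\end{proof}

\begin{lemma}\label{Lem:graph}
In the interior of $O$ the map $\Pi$ is an injective immersion.
\end{lemma}

\begin{proof}
Suppose that $d\Pi$ is singular at an interior point $q$. Then some $u=\ell\circ\Pi$ has a critical point there. Let $c=u(q)$. Around $q$ there are four consecutive sectors in which $u-c$ has the signs $+,-,+,-$. Each lies in a component of $\{u\neq c\}$. By Lemma \ref{Lem:max}, each such component contains a lift.

Suppose two sectors of the same sign lie in one component. Then a Jordan curve in the interior of $O$ passes through $q$ and otherwise lies in this component. It encloses one of the two other sectors, together with the component of that sector. This component contains no lift, which is impossible.

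So the four components are distinct, and there are disjoint arcs in them from $q$ to the four lifts. Hence $\ell-c$ has alternating signs at the vertices of $P$. This contradicts $\ell(0)+\ell(a+b)=\ell(a)+\ell(b)$. So $\Pi$ is an immersion in the interior, and its Jacobian has constant sign.

Orient $O$ so that the lifts occur in the positive order of the vertices of $P$. The curve $\Pi(\partial O)$ consists of four arcs in $P$, each joining the endpoints of a side. The arc coming from a $C$-edge is a graph over the $x$-projection of its side. The arc coming from a $C^*$-edge is a graph over the $y$-projection of its side. So each arc, followed by its reversed side, has winding number $0$ or $-1$ around every point off this loop. By Lemma \ref{Lem:oct}(a), the winding number around the centre of $P$ is $0$.

Therefore the degree of $\Pi$ is at most $1$ at every point off the arcs and the sides, and it equals $1$ at the centre. So the Jacobian is positive, and a dense set of points has at most one preimage. Since $\Pi$ is open in the interior, it is injective there.
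\end{proof}

\subsection{The surfaces with Euler number $2k$}

\begin{theorem}\label{Thm:oct}
Let $k\geq3$ be odd, let $m>k$, and suppose $2m\equiv\pm1\pmod k$. Then there is a non-orientable filling with genus $2m+1$ and Euler number $2k$.
\end{theorem}

\begin{proof}
By Lemmas \ref{Lem:bdry}--\ref{Lem:graph}, $D=F(O)$ is an embedded minimal disk with boundary $\Gamma$. Its interior misses $C\cup C^*$ and lies over the interior of $P$. Since $\iota D=D$, the orbit of $D$ under $G$ has one disk for each black parallelogram. By Lemma \ref{Lem:lattice}(a), this gives $2m$ disks in $S^3$. Their interiors are disjoint and miss the skeleton. Let $\Sigma$ be their union.

Every side of the tiling belongs to one black parallelogram, and every vertex belongs to two. So Lemma \ref{Lem:lattice} gives the following.
\begin{itemize}
\item Each lift of the skeleton lies in two disks, which differ by the $\pi$-rotation around it.
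\item Each arc of $C^*$ lies in two disks, which differ by the $\pi$-rotation around $C^*$.
\item Each arc of $C$ lies in one disk.
\item Each vertex on $C^*$ lies in four disks, and each vertex on $C$ lies in two. They are the reflected copies of one corner.
\end{itemize}
Since $F$ has no branch points, the reflection principle shows that $\Sigma$ is a smooth embedded minimal surface with boundary $C$. It is connected, because each disk meets $C$.

There are $4m+2m$ vertices, $4m+2m+4m$ edges and $2m$ faces. So $\chi(\Sigma)=-2m$. This is even and $\partial\Sigma$ is connected, so $\Sigma$ is non-orientable, of genus $2m+1$.

Along $C$ the angle $\theta$ of the conormal is the extension of $y$ given by Lemma \ref{Lem:bdry}. It increases by $k\pi/m$ over each of the $4m$ arcs. Hence $E=2k$.
\end{proof}

\subsection{The surfaces with Euler numbers $0$ and $2$}

We return to the surfaces $M_n$ of section \ref{ssec:init}. Here $K$ denotes constants independent of $n$, and lengths are measured with $\mathbf{g}$.

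Choose a $G_n$-invariant line field transverse to $M_n$ as follows. Where $d\geq3$, it is spanned by $\partial_Z$ on $W$, and it is normal on the ruled wings. Where $d\leq3$, it converges smoothly to a transverse line field on $\mathcal{S}$ as $n\to\infty$. For a section $u$ of it, let $M_n(u)$ be the image of $u$ under the exponential map of $\mathbf{g}$. On $W\cap\{d\geq3\}$ we regard $u$ as a function, and $M_n(u)$ is the graph $Z=f_n+u$.

One more parameter moves the core. Let $\eta(r)$ be a cutoff function which is $1$ on $[\pi/8,3\pi/8]$ and $0$ near $0$ and $\pi/2$. For small $\sigma$ let $\phi_\sigma$ be the diffeomorphism $r\mapsto r+\kappa\sigma\eta(r)/\sqrt2$ of $S^3$. It commutes with $G_n$ and preserves $H_E$. Near $T$ we have $\phi_\sigma^*\mathbf{g}=dZ^2+\gamma_{Z/n+\sigma}$.

Let $\mathcal{H}(u,\sigma)$ be the mean curvature of $M_n(u)$ for $\phi_\sigma^*\mathbf{g}$. We regard it as a section of the line field, with the sign for which its linearization begins with $+\Delta$. We want to solve $\mathcal{H}(u,\sigma)=0$.

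Let $|\cdot|_{l,q}$ be the $C^{l,1/2}$ norm on the unit ball around $q\in M_n$. Let $W'=W\cap\{d\geq4\}$ and $\omega=e^{-d/2}+1/n$. Put
$$\|f\|_0=\sup_{q}\frac{|f|_{0,q}}{\omega(q)},\qquad
\|(u,\sigma)\|=|\sigma|+\sup_{q\notin W'}\frac{|u|_{2,q}}{\omega(q)}+\sup_{q\in W'}\frac{|\nabla^2u|_{0,q}}{\omega(q)},$$
where $\nabla^2$ is the Hessian in $X$ and $Y$. The integral of $\omega$ across $W$ is bounded. So on $W$ we have
\begin{equation}\label{eq:growth}
|\nabla u|\leq K\|(u,\sigma)\|,\qquad |u|\leq Kd\,\|(u,\sigma)\| .
\end{equation}

Let $q_0$ be the point of the core with $X=\pi/2$ and $\sinh Y=\sinh Z=1$. The $Z$-component $\nu_Z$ of $\nu$ is non-zero there. Let $\mathcal{X}$ be the space of pairs $(u,\sigma)$, where $u$ is a $G_n$-invariant $C^{2,1/2}$ section vanishing on $C$ and at $q_0$. Let $\mathcal{Y}$ be the space of $G_n$-invariant $C^{0,1/2}$ sections. We give them the two norms above, and we let $L$ be the derivative of $\mathcal{H}$ at $(0,0)$.

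\begin{lemma}\label{Lem:expand}
We have $\|\mathcal{H}(0,0)\|_0\leq K/n$. On a ball of $\mathcal{X}$ whose radius is independent of $n$, the map $\mathcal{H}$ into $\mathcal{Y}$ is $C^2$, with second derivative bounded by $K$. On $W\cap\{d\geq3\}$,
\begin{equation}\label{eq:L}
L(u,\sigma)=\Delta u+2\kappa^2\Big(\frac{u}{n^2}+\frac\sigma n\Big)+\mathcal{R},
\end{equation}
where $\Delta=\partial_X^2+\partial_Y^2$, and $\mathcal{R}$ is linear in $\sigma$, $u/n$, $\nabla u$, $\nabla^2u$ with coefficients $O(e^{-d})$ in $C^1$.
\end{lemma}

\begin{proof}
The mean curvature of a graph $Z=\xi(X,Y)$ has the form
$$A^{il}(\rho,\nabla\xi)\,\xi_{il}+n^{-1}B(\rho,\nabla\xi),\qquad \rho=\xi/n+\sigma ,$$
where $A^{il}$ and $B$ are smooth and independent of $n$. We have $A^{il}(0,0)=\delta^{il}$, and $B$ is even in $\nabla\xi$. The torus $T$ is minimal, and its Jacobi operator in the unit sphere is $\Delta_T+4$. After scaling, this gives $B(0,0)=0$ and $\partial_\rho B(0,0)=2\kappa^2$. Taking $\xi=f_n+u$ we get \eqref{eq:L}.

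By \eqref{eq:growth}, the arguments $\rho$ and $\nabla\xi$ are bounded affine functions of $(u,\sigma)$ with values in $C^{0,1/2}$. So are $\xi_{il}/\omega$ and $n^{-1}/\omega$. This bounds the second derivative on $W$.

On the rest of $M_n$, $\mathcal{H}$ is a smooth function of $\sigma$ and the $2$-jet of $u$, with uniformly bounded derivatives, and $|u|_{2,q}\leq\omega(q)\|(u,\sigma)\|$. The surface $H_E$ is minimal for every $\phi_\sigma^*\mathbf{g}$, and the ruled wings are $O(e^{-d})$-close to it. So $\mathcal{H}(0,\sigma)$ and its $\sigma$-derivatives are $O(e^{-d})$. This gives the bound there.

Finally, where $d\leq n/20$ the metric differs from the Euclidean one by $O(d/n)$. The surface $\mathcal{S}$ is minimal for the Euclidean metric, and its asymptotic planes are minimal for both. Hence $\mathcal{H}(0,0)=O(de^{-d}/n)$ there. Where $d\geq n/20$ it is $O(e^{-d})$. Both are $O(\omega/n)$.
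\end{proof}

\begin{lemma}\label{Lem:linear}
For large $n$, $L:\mathcal{X}\to\mathcal{Y}$ is an isomorphism, and $\|L^{-1}\|\leq K$.
\end{lemma}

\begin{proof}
The Dirichlet problem for the invariant sections has index $0$. The condition $u(q_0)=0$ lowers the index by one, and the variable $\sigma$ raises it by one. So it is enough to prove the estimate. Suppose that it fails. Then along a sequence $n\to\infty$ we have $\|(u_n,\sigma_n)\|=1$ and $\|L(u_n,\sigma_n)\|_0\to0$.

\emph{Step 1: the limit on $\mathcal{S}$.} Passing to a subsequence, $\sigma_n\to\sigma$, and $u_n\to u_\infty$ in $C^2$ on compact subsets of $\mathcal{S}$. The normal component $v$ of $u_\infty$ satisfies
$$\mathcal{J}v+\sigma\psi=0 .$$
Here $\mathcal{J}$ is the Jacobi operator of $\mathcal{S}$, and $\psi$ is the derivative at $s=0$ of the mean curvature of $\mathcal{S}$ for the flat metric $dZ^2+\gamma_s$. On the two vertical ends, $v$ and $\nabla v$ decay exponentially. On the two horizontal ends, $\nabla^2u_\infty$ decays exponentially. So there $u_\infty=c_0+c_1d+O(e^{-d/2})$ in $C^1$, and by symmetry the constants are the same on both ends.

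We have $\mathcal{J}\nu_Z=0$. Green's formula on one period gives
$$4\pi c_1=-\sigma\int\psi\,\nu_Z .$$
For each metric $dZ^2+\gamma_s$, the integral over one period of the $Z$-component of the mean curvature vector equals the flux of $\partial_Z$ through the four ends. The horizontal ends contribute nothing, and the two vertical ends cancel. Differentiating at $s=0$ gives $\int\psi\,\nu_Z=0$. Hence $c_1=0$.

\emph{Step 2: the limit on $T$.} Let $\bar u_n(Y)$ be the mean of $u_n$ with respect to $X$ on $W$, and let $U_n(t)=\bar u_n(nt)/n$. By \eqref{eq:growth}, a subsequence converges uniformly to a function $U$ on $[0,2\pi/\kappa^2]$ which vanishes at both ends. By \eqref{eq:L},
$$U''+2\kappa^2(U+\sigma)=0 .$$
For $4\leq Y_0\leq Y\leq\Lambda/2$ we have $|\bar u_n'(Y)-\bar u_n'(Y_0)|\leq K(e^{-Y_0/2}+Y/n)$. So $U'(0)=c_1=0$, and $U+\sigma=\sigma\cos(\sqrt2\,\kappa t)$. At the other end this gives $\sigma=\sigma\cos(2\sqrt2\,\pi/\kappa)$. Since $\sqrt2/\kappa$ is not an integer, $\sigma=0$ and $U=0$.

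\emph{Step 3: the core.} Now $v$ is a bounded periodic Jacobi field. The Gauss map sends $\mathcal{S}$ modulo its period conformally and bijectively onto $S^2$ minus four points, and it turns $\mathcal{J}v=0$ into $(\Delta_{S^2}+2)v=0$ (compare \cite{MR}). The punctures are removable, so $v$ is a linear combination of the components of $\nu$. Invariance under $(X,Y)\mapsto(-X,-Y)$ leaves only $\nu_Z$. Since $v(q_0)=0$, we get $v=0$. By the Schauder estimates, $u_n\to0$ in $C^{2,1/2}$ wherever $d$ is bounded.

\emph{Step 4: the flat wing.} By Step 2 and \eqref{eq:growth}, $u_n/n\to0$ uniformly on $W$. By Step 3, the term $\mathcal{R}$ in \eqref{eq:L} is $o(\omega)$. So $\Delta u_n=o(\omega)$ in $C^{0,1/2}$, uniformly on $W\cap\{d\geq3\}$. The same then holds for $\bar u_n''$.

Let $N(Y)$ be the $L^2$ norm of $u_n-\bar u_n$ over one period in $X$. By Wirtinger's inequality, $N''\geq N-o(\omega)$ in the weak sense. Also $N=o(1)$ at the two ends. Comparison with $e^{-Y/2}+e^{-(\Lambda-Y)/2}+1/n$ gives $N=o(\omega)$. The interior estimates now give $|\nabla^2u_n|_{0,q}=o(\omega(q))$ uniformly on $W'$.

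\emph{Step 5: the ruled wings.} An invariant section vanishes on the skeleton. On $H_E$ the distance between consecutive lifts of the skeleton is at most
$$\frac{\sqrt2\,\pi}{\kappa}\sqrt{\cos^2r+E^2\sin^2r}\leq\sqrt2\,\pi .$$
Suppose that $|u_n(q_n)|\geq c\,\omega(q_n)$ with $c>0$ at points $q_n$ of the ruled wings. By Step 3, $d(q_n)\to\infty$. A subsequence of $u_n/\omega(q_n)$, centred at $q_n$, converges in $C^2_{loc}$ to a non-zero harmonic function on a plane, or on a half plane with zero boundary values. It grows at most like $e^{s/2}$, where $s$ is the distance from the centre.

If the spacing of the lifts near $q_n$ tends to $0$, this limit vanishes. Otherwise it vanishes on the boundary of strips or half strips of width at most $\sqrt2\,\pi$. Since $1/2<1/\sqrt2$, its Fourier series across each strip is zero. Both cases are contradictions. So $u_n=o(\omega)$ on the ruled wings, and by the Schauder estimates this holds in $C^{2,1/2}$.

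Altogether $\|(u_n,\sigma_n)\|\to0$, which is a contradiction.
\end{proof}

\begin{theorem}\label{Thm:glue}
For every sufficiently large $n$ there is a non-orientable filling with genus $2n$ and Euler number $0$, and there is one with genus $2n+1$ and Euler number $2$.
\end{theorem}

\begin{proof}
By Lemmas \ref{Lem:expand} and \ref{Lem:linear}, the map $(u,\sigma)\mapsto(u,\sigma)-L^{-1}\mathcal{H}(u,\sigma)$ is a contraction of a ball of radius $K/n$ in $\mathcal{X}$. Its fixed point satisfies $\mathcal{H}(u,\sigma)=0$. So $\Sigma=\phi_\sigma(M_n(u))$ is minimal in $S^3$ and has boundary $C$. It is smooth by elliptic regularity.

Outside $W\cap\{d\geq5\}$, the section $u$ is $O(1/n)$ in $C^2$, and $M_n$ has a tubular neighbourhood of fixed width. So this part stays embedded. On $W'$ the surface $M_n(u)$ is a graph over $T$ of bounded height, by \eqref{eq:growth}, and it cannot meet the core or the ruled wings. Hence $\Sigma$ is embedded.

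It is diffeomorphic to $M_n$. By \eqref{eq:chi} its genus is $2n$ for $E=0$ and $2n+1$ for $E=2$. Along $C$ its conormal is close to that of $H_E$, so its Euler number is $E$.
\end{proof}

\section{The topology of minimal surfaces}\label{Sec:topology}

\subsection{The two-piece property}

For $\varphi\in\mathbb{R}$ let $h_\varphi=\mathrm{Im}(e^{-i\varphi}w)$. On any minimal surface, $\Delta h_\varphi=-2h_\varphi$. The following lemma is the version for fillings of the theorem in \cite{Ro}, and we follow the idea of its proof.

\begin{lemma}\label{Lem:two}
If $\Sigma$ is a non-orientable filling, then $\Sigma\cap\{h_\varphi>0\}$ has at most one component.
\end{lemma}

\begin{proof}
Write $h=h_\varphi$ and $B=\{h>0\}\subset S^3$. Suppose that $\Sigma_1$ and $\Sigma_2$ are two components. Since $C\subset\partial B$, they are properly embedded surfaces without boundary in the open ball $B$, so each separates $B$. Let $\Omega_i$ be the side of $\Sigma_i$ which does not contain the other surface.

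Let $\Omega$ minimize the perimeter $\mathrm{Per}$ in $B$ among the sets with $\Omega_1\subset\Omega\subset B\setminus\Omega_2$. In small balls $\Omega_1$ and $\Omega_2$ minimize perimeter, because their boundaries are minimal. By the inequality
$$\mathrm{Per}(A\cup A')+\mathrm{Per}(A\cap A')\leq \mathrm{Per}(A)+\mathrm{Per}(A'),$$
a local competitor for $\Omega$ can be made to respect the two obstacles without increasing its perimeter. So $\Omega$ is locally minimizing, and $B\cap\partial\Omega$ is a non-empty smooth minimal surface of finite area \cite{S}.

Let $S$ be one of its components. By the maximum principle, $S$ equals one of the $\Sigma_i$ or is disjoint from both. In either case $S$ may be pushed to at least one side. So the stability inequality holds on $S$ for $f=(h-\epsilon)_+$, which has compact support when $\epsilon>0$. If $A_S$ is the second fundamental form, we get
$$\int_S|A_S|^2f^2\leq\int_S(|\nabla f|^2-2f^2)=2\int_Sf(h-f)\leq2\epsilon\,\mathrm{Area}(S).$$
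Letting $\epsilon\to0$ gives $A_S=0$. Thus $S=B\cap\{h'=0\}$ for a linear function $h'$ independent of $h$. We may assume that $h'\geq0$ on $\Sigma_1$.

The domain $\Sigma_1$ is a nodal domain of $h$. Its boundary is piecewise smooth, and the outer normal derivative of $h$ is negative there except at finitely many points. Green's formula for $h$ and $h'$ then shows that $h'=0$ on $\partial\Sigma_1$. So $h$ and $h'$ are non-negative Dirichlet eigenfunctions of $\Sigma_1$, and they are proportional on $\Sigma_1$. Hence $\Sigma_1$ lies in a great sphere. By analyticity so does $\Sigma$, which contradicts non-orientability.
\end{proof}

\subsection{The genus and the Euler number}

\begin{theorem}\label{Thm:bound}
A non-orientable filling of genus $g\geq2$ has Euler number $|E|\leq g$.
\end{theorem}

\begin{proof}
Fix $\varphi$. The function $h_\varphi$ does not vanish identically on $\Sigma$. Let $\mu(q)$ be its order of vanishing at a zero $q$, computed on the analytic extension of $\Sigma$. By \cite{Ch}, its zero set $\mathcal{N}\subset\Sigma$ is a finite graph containing $C$. An interior zero has valence $2\mu$, and a boundary zero has valence $\mu+1$. Hence
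$$-\chi(\mathcal{N})=\sum_{q\notin C}(\mu(q)-1)+\frac12\sum_{q\in C}(\mu(q)-1).$$
By Lemma \ref{Lem:two}, applied to $\varphi$ and $\varphi+\pi$, the complement of $\mathcal{N}$ has at most two components. Each is an open surface with Euler characteristic at most $1$. So $1-g\leq\chi(\mathcal{N})+2$, that is,
\begin{equation}\label{eq:count}
g+1\geq\sum_{q\notin C}(\mu(q)-1)+\frac12\sum_{q\in C}(\mu(q)-1).
\end{equation}

The conormal derivative of $h_\varphi$ along $C$ is $\sin(\theta(x)-\varphi)$. It has at least $2|E|$ zeros, and $\mu\geq2$ at each of them. So the right side of \eqref{eq:count} is at least $|E|$. It is strictly larger if there is an interior zero with $\mu\geq2$, or a boundary zero with $\mu\geq3$. If this happens for some $\varphi$, then $g\geq|E|$.

Suppose that it happens for no $\varphi$. The interior of $\Sigma$ misses $C$, so $w/|w|$ is defined there. It extends smoothly to the boundary, with the value $e^{i\theta}$. At an interior point take $\varphi=\arg w$. Then $\mu=1$, so $d\arg w\neq0$. At a boundary point take $\varphi=\theta(x)$. Then $\mu=2$, and the leading term of $h_\varphi$ is a harmonic quadratic which vanishes along $C$. So its mixed derivative $\theta'(x)$ is non-zero. Thus $w/|w|$ is a submersion both on $\Sigma$ and on $\partial\Sigma$. Then $\Sigma$ fibres over the circle and $\chi(\Sigma)=0$, which contradicts $g\geq2$.
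\end{proof}

\subsection{Consequences and remaining cases}

We now combine our results with \eqref{eq:WM} and with the main theorem of \cite{BK}. That theorem gives a filling of genus $mk+1$ and Euler number $2(k+1)$ for every $k\geq1$ and every odd $m\geq3$.

\begin{corollary}\label{Cor:all}
(1) An integer is the Euler number of a non-orientable filling if and only if it is even. Every even integer occurs with infinitely many genera.

(2) Every positive integer other than $2$, $3$, $5$ is the genus of a non-orientable filling.

(3) The genera of the fillings with $|E|=4$ are exactly the even numbers $g\geq4$. The least genus of a filling with $|E|=6$ is $7$.
\end{corollary}

\begin{proof}
(1) The necessity follows from \eqref{eq:WM}. For $|E|\geq4$ use \cite{BK}, and for $|E|\leq2$ use Theorem \ref{Thm:glue}.

(2) Lawson's band has genus $1$. If $g-1$ has an odd factor at least $3$, use \cite{BK}. If $g=2^N+1$ with $N\geq3$, use Theorem \ref{Thm:oct} with $k=3$ and $m=2^{N-1}$.

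(3) The lower bounds and the parities follow from Theorem \ref{Thm:bound} and \eqref{eq:WM}. The examples are those of \cite{BK} with $k=1$, and with $k=2$, $m=3$.
\end{proof}

Part (3) shows that Theorem \ref{Thm:bound} is sharp for $g=4$. We do not know whether equality can occur for larger $g$.

By Theorem \ref{Thm:bound} and \eqref{eq:WM}, a filling of one of the three remaining genera would have $(g,|E|)$ equal to $(2,0)$, $(3,2)$ or $(5,2)$. These are the invariants which the surfaces of Theorem \ref{Thm:glue} would have for $n=1$ and $n=2$. Our proof of that theorem needs $n$ to be large, so it does not decide these cases.

\end{document}
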